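# Exact mass–velocity law and the largest extreme events in coupled position-dependent mass systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of damped and forced Higgs oscillators with mass interaction have suggested that extreme velocities follow a power law in the conformal mass and have a bounded tail. We prove both statements for every network size $N$. The exponent is exactly $-3/4$ and the prefactor is $\omega_0/\sqrt{2\kappa}$, with an explicit error bound that extends to other position-dependent mass systems. We then determine how large the velocities can remain as the damping $\alpha$ tends to zero. For every $N\ge3$, the largest long-time velocity has the sharp order $(N\epsilon/\alpha)^3$, where $\epsilon$ is the interaction strength. For $N=2$ it is $o(\alpha^{-3})$. The sharp order is reached even without external forcing, because the interaction itself supplies energy through a $1{:}7$ resonance. We also show that velocities of this order require unequal energies among the oscillators.

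## I. Introduction

Extreme events (EEs) are excursions of a dynamical variable far beyond its usual range, and they occur throughout the natural and engineering sciences [1,2]. They are commonly identified by a statistical threshold applied to a simulated time series. A finite record cannot establish how large an event may become, nor whether a fitted scaling law persists outside the sampled range.

Among mechanical models, EEs have been reported for non-polynomial oscillators [3]. One of these is the Higgs oscillator [4], a position-dependent mass system whose free motion is exactly solvable [5]. Its damped and forced version shows EEs after an interior crisis [6]. For networks, recent numerical work relates the onset of EEs to the coupling topology [7].

The closest work is that of Wasif Ahamed *et al.* [8], who coupled Higgs oscillators through a mass interaction. For $N=2$ and $N=10$ they fitted the velocity extrema to $|y_{\max}|\sim az^b$, where $z$ is the conformal mass at the extremum. They found $a$ between $0.45$ and $0.52$, and $b$ between about $-0.76$ and $-0.74$. They also inferred a bounded tail from Pareto fits, associated EEs with an asymmetric redistribution of energy, and asked whether other mechanical systems obey similar laws.

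In this manuscript we derive the power law with its exact constants and find the range of velocities that the network can sustain. Define

$$Y(\alpha)=\sup_{\text{solutions}}\ \limsup_{t\to\infty}\ \max_i|y_i(t)|,\qquad B=\frac{2}{3\sqrt{3\kappa}\,\omega_0^2},\qquad K=\epsilon\omega_0^2 .$$

With all parameters other than $\alpha$ fixed, we prove for **every $N\ge3$ and every forcing amplitude, including zero**, that

$$B\big(\Gamma\lfloor N/3\rfloor K\big)^3\le\liminf_{\alpha\to0}\alpha^3Y\le\limsup_{\alpha\to0}\alpha^3Y\le B\Big(\tfrac{3\sqrt3}{32}(N-1)K\Big)^3. \tag{1}$$

Here $\Gamma>1.6\times10^{-3}$ is an absolute constant. For **$N=2$** we prove that $\alpha^3Y\to0$.

Several ingredients are classical. Ultimate bounds from differential inequalities are standard for Duffing equations; see [9], which improves estimates of Loud. The reduction of a resonance to a pendulum belongs to averaging theory [10], and our shooting argument is a discrete form of Ważewski's principle [11]. Resonant energy growth is known in driven billiards [12] and in forced asymmetric oscillators [13]. It is also known that positional forces with nonzero curl can supply energy [14,15]. Our contributions are the exact law, the sharp order (1), and the threshold at three oscillators.

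Section II introduces the model and its energy balance. Section III derives the power law and the upper bounds, and treats two oscillators. Section IV treats larger networks, and Section V concludes. Two estimates on Fourier series are proved in the Appendix.

## II. Model

The network of Ref. [8] is

$$\dot x_i=y_i,\qquad \dot y_i=\frac{2\kappa x_iy_i^2}{u_i}-\omega_0^2u_i^2x_i-\alpha y_i+f\cos\omega_et-K\sum_{j=1}^N(Q_j-Q_i), \tag{2}$$

with $u_i=1+\kappa x_i^2$ and $Q_i=x_i/u_i^2$. The conformal mass is $m(x_i)=u_i^{-2}$. We take $\kappa,\omega_0,\epsilon>0$ and $\alpha\ge0$, while $f$ and $\omega_e$ are arbitrary.

Setting $\sqrt\kappa\,x_i=\tan\theta_i$ with $|\theta_i|<\pi/2$ gives

$$\ddot\theta_i+\alpha\dot\theta_i+\omega_0^2\tan\theta_i\sec^2\theta_i=g_i\cos^2\theta_i, \tag{3}$$

$$g_i=\sqrt\kappa f\cos\omega_et+K\sum_{j\ne i}[q(\theta_i)-q(\theta_j)],\qquad q(\theta)=\sin\theta\cos^3\theta .$$

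We have $|q'|\le1$ and $|q|\le3\sqrt3/16$, so

$$|g_i|\le\bar g:=\sqrt\kappa|f|+\tfrac{3\sqrt3}{8}(N-1)K.$$

The cross derivative $-K\cos^2\theta_i\,q'(\theta_j)$ of the force is not symmetric in $i$ and $j$. The interaction therefore has no potential.

Dropping the index, we measure the energy $H=\tfrac12my^2+\tfrac12\omega_0^2x^2$ by the frequency $\Omega$ of the corresponding free motion:

$$\Omega^2=\omega_0^2+2\kappa H=\dot\theta^2+\omega_0^2\sec^2\theta,\qquad \Omega\dot\Omega=-\alpha\dot\theta^2+g\dot\theta\cos^2\theta. \tag{4}$$

Hence $-\alpha\Omega-\bar g\le\dot\Omega\le\bar g$, and solutions exist for all positive times. Maximizing $\kappa y^2=u^2(\Omega^2-\omega_0^2u)$ over $u$ gives

$$|y|\le B\Omega^3,\qquad\text{with equality when }\cos^2\theta=\frac{3\omega_0^2}{2\Omega^2}. \tag{5}$$

**Lemma 1 (bounded tail).** *For $\alpha>0$, every solution satisfies*

$$\limsup_{t\to\infty}\Omega_i\le\omega_0+\frac{2\bar g}{\alpha}+\frac{3\pi\alpha}{4}.$$

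*In particular, $Y(\alpha)$ is finite.*

*Proof.* Put $v=\dot\theta+\alpha\theta/2$ and

$$L=\kappa H+\tfrac12\alpha\theta v=\tfrac12v^2+\tfrac18\alpha^2\theta^2+\tfrac12\omega_0^2\tan^2\theta .$$

Since $\theta\tan\theta\sec^2\theta\ge\tan^2\theta$, Eq. (3) gives

$$\dot L\le-\alpha\kappa H+\bar g|v|\le-\alpha L+(\bar g+\pi\alpha^2/4)\sqrt{2L}.$$

Thus $\limsup\sqrt{2L}\le2\bar g/\alpha+\pi\alpha/2$. Finally, $\Omega\le\omega_0+\sqrt{2L}+\pi\alpha/4$. ∎

Following the free solution [5], for $\Omega>\omega_0$ we define a phase $\psi$ by

$$\sin\theta=A\sin\psi,\qquad \dot\theta\cos\theta=A\Omega\cos\psi,\qquad \eta=\omega_0/\Omega,\qquad A=\sqrt{1-\eta^2}.$$

Write $C=\cos\theta=(\cos^2\psi+\eta^2\sin^2\psi)^{1/2}$. The exact equations of motion are then

$$\dot\Omega=-\alpha\Omega\Big(1-\frac{\eta^2}{C^2}\Big)+gAC\cos\psi,\qquad 
\dot\psi=\Omega+\frac{\alpha\eta^2\sin\psi\cos\psi}{C^2}-\frac{\eta^2gC\sin\psi}{A\Omega}. \tag{6}$$

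Uniformly in $\psi$, we have $AC\cos\psi=h(\psi)+O(\eta^2)$ and $q(\theta)=\hat q(\psi)+O(\eta^2)$, where

$$h=\cos\psi|\cos\psi|=\sum_kc_k\cos k\psi,\qquad \hat q=\sin\psi|\cos\psi|^3=\sum_kd_k\sin k\psi,$$

$$c_k=\frac{8\sin(k\pi/2)}{\pi k(4-k^2)},\qquad d_k=\frac{24\sin(k\pi/2)}{\pi(4-k^2)(16-k^2)}. \tag{7}$$

All harmonic indices $k,l,s$ run over the odd positive integers.

We study the motion on *windows* $[t_0,t_0+T]$ of fixed length and write $R_j=\Omega_j(t_0)$. We assume $\alpha\le1$ and $\alpha R_j\le M$ for all $j$. For $\alpha>0$, Lemma 1 ensures this after a transient, with $M=2\bar g+\omega_0+3$. On such a window, $\dot\Omega_j=O(1)$ and $\Omega_j=R_j+O(1)$.

The constants in $O(\cdot)$, and the meaning of "large", depend on $T$, $M$ and the fixed parameters. They do not depend on $\alpha$, $t_0$ or the solution. Integrals without limits run from $t_0$ to any $t$ in the window.

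**Lemma 2 (energy balance).** *If $R_i$ is large, then $\dot\psi_i=\Omega_i+O(1/R_i)$, and every $C^1$ function $\zeta(t)$ satisfies*

$$\int h(\psi_i)\,\zeta\,dt=O\Big(\frac{\sup|\zeta|+\sup|\dot\zeta|}{R_i}\Big). \tag{8}$$

*Moreover,*

$$\Omega_i(t)-R_i=-\alpha\int\Omega_i\,dt-K\sum_{j\ne i}\int h(\psi_i)q(\theta_j)\,dt+O(1/R_i), \tag{9}$$

*and terms with $\theta_j\equiv\theta_i$ can be absorbed into the error.*

*Proof.* The phase estimate follows from (6) and $2\eta|\sin\psi\cos\psi|\le C^2$.

For a constant $\Lambda\ne0$, integration by parts gives

$$\Big|\int e^{\mathrm i\Lambda t}\zeta\,dt\Big|\le\frac{2\sup|\zeta|+T\sup|\dot\zeta|}{|\Lambda|}. \tag{10}$$

Apply this with $\Lambda=\pm kR_i$, replacing $\zeta$ by $\zeta e^{\pm\mathrm ik(\psi_i-R_it)}$. Summing against $|c_k|$ gives (8).

Now integrate the first equation of (6). The forcing contributes $O(1/R_i)$ by (8). The self-interaction also contributes $O(1/R_i)$, by (10), because $h\hat q=\sin\psi\cos^5\psi$ is a trigonometric polynomial with zero mean.

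It remains to bound the correction to the damping. With $\eta_0=\omega_0/R_i$,

$$\frac{\eta^2}{C^2}\le\frac{4\eta_0^2}{\cos^2\psi+\eta_0^2\sin^2\psi}.$$

The right side has mean $4\eta_0$ in $\psi$, and $R_i/2\le\dot\psi_i\le2R_i$. Hence $\int\alpha\Omega_i\eta^2C^{-2}dt=O(1/R_i)$. ∎

When $R_j$ is also large, we have the expansion

$$h(\psi_i)q(\theta_j)=\tfrac12\sum_{k,l}c_kd_l\big[\sin(l\psi_j+k\psi_i)+\sin(l\psi_j-k\psi_i)\big]+O(R_j^{-2}). \tag{11}$$

By (10), for any nonzero constant $\Lambda=lR_j\pm kR_i+O(k+l)$,

$$\int\sin(l\psi_j\pm k\psi_i)\,dt=O\big((k+l)/|\Lambda|\big). \tag{12}$$

Note that $\sum_{k,l}(k+l)|c_kd_l|<\infty$.

A resonance occurs when $\Omega_2/\Omega_1\approx p/r$ with $p,r$ odd and coprime. Put $\chi=r\psi_2-p\psi_1$. The resonant parts of $-h(\psi_1)\hat q(\psi_2)$ and $-h(\psi_2)\hat q(\psi_1)$ are, respectively,

$$P(\chi)=-\tfrac12\sum_sc_{ps}d_{rs}\sin s\chi,\qquad S(\chi)=\tfrac12\sum_sc_{rs}d_{ps}\sin s\chi. \tag{13}$$

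## III. Two coupled Higgs oscillators

Subsections A, B and D hold for every $N$. Subsection C is specific to $N=2$.

### A. Power law for the velocity extrema

Consider any oscillator with mass $m(x)>0$, potential $V(x)$ and applied acceleration $F$:

$$\dot y=-\frac{m'}{2m}y^2-\frac{V'}{m}-\alpha y+F .$$

**Theorem 1.** *At a velocity extremum where $m'V'<0$, put $y_0=(-2V'/m')^{1/2}$. Then*

$$\Big|\frac{|y|}{y_0}-1\Big|\le\frac{m}{|V'|}\,(\alpha y_0+|F|). \tag{14}$$

*In the network (2), every velocity extremum with $z=m(x_i)<1$ therefore satisfies*

$$\Big|\frac{|y_i|}{az^{-3/4}}-1\Big|\le\frac1{\sqrt{1-\sqrt z}}\Big(\frac{\alpha z^{1/2}}{\sqrt2\,\omega_0}+\frac{\bar g\,z^{5/4}}{\omega_0^2}\Big),\qquad a=\frac{\omega_0}{\sqrt{2\kappa}}. \tag{15}$$

*Proof.* The condition $\dot y=0$ reads $y^2/y_0^2-1=(m/V')(\alpha y-F)$. Dividing by $1+|y|/y_0$ gives (14). For the Higgs oscillator,

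$$y_0=az^{-3/4},\qquad \frac{m}{|V'|}=\frac{\sqrt\kappa\,z^{5/4}}{\omega_0^2\sqrt{1-\sqrt z}},\qquad \sqrt\kappa|F|\le\bar g .$$

Substitution gives (15). ∎

The two-oscillator example of Ref. [8] has $\kappa=0.21$, $\omega_0^2=0.1$, $\alpha=0.00595$, $f=4.3251$ and $\epsilon=13.1067$. Then $a\approx0.488$ and $\bar g<2.84$. The reported EE threshold $|y|\approx220$ corresponds to $z\approx2.9\times10^{-4}$. For all $z\le3\times10^{-4}$, the right side of (15) is below $0.14\%$.

Equation (14) also answers the question about other systems. Suppose that, as $x\to\infty$,

$$m\sim m_0x^{-\beta_1},\qquad m'\sim-\beta_1m/x,\qquad V'\sim V_0x^{\beta_2-1},$$

with $m_0,V_0,\beta_1>0$ and $\beta_1+\beta_2>2$. For bounded $F$, the right side of (14) is $O(x^{1-(\beta_1+\beta_2)/2})$ and tends to zero. The extrema at large $x$ then obey a power law with exponent

$$b=-\frac{\beta_1+\beta_2}{2\beta_1}.$$

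The Higgs oscillator is the case $(\beta_1,\beta_2)=(4,2)$.

### B. Effect of external forcing ($f$)

We repeatedly use the following *descent rule*. Suppose $\Omega_i$ falls by at least a fixed positive amount over every window that it starts above a level $L_0$. Then $\limsup\Omega_i\le L_0+2\bar gT$, because $\dot\Omega_i\le\bar g$.

Take $T=1$. By (10), the integral of $|h(\psi_i)|=\cos^2\psi_i$ over the window is $\tfrac12+O(1/R_i)$. Since $\alpha\le M/R_i$, Eq. (9) gives

$$\Omega_i(t_0+1)-R_i\le-\alpha R_i+\tfrac{3\sqrt3}{32}(N-1)K+O(1/R_i).$$

The descent rule and (5) prove the upper bound in (1), in which $f$ does not appear.

For a single oscillator, or a completely synchronized network, the term containing $K$ is absent. The same argument then gives $\limsup|y|=O(\alpha^{-3/2})$. The forcing alone therefore cannot sustain velocities of order $\alpha^{-3}$.

### C. Mechanism

Two oscillators could sustain such velocities only by gaining energy in a resonance. There the phase $\chi$ moves as a pendulum with force $KD$, where $D=rS-pP$. We show that the accumulated gain stays bounded.

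**Lemma 3.** *For each odd coprime pair $(p,r)$ there is a constant $G_{pr}$ such that every solution of $\ddot\chi=KD(\chi)$ satisfies*

$$\Big|K\int_0^TP(\chi)\,dt\Big|\le G_{pr}\qquad\text{for all }T>0.$$

*Proof.* Part 1 of the Appendix shows that $D(\chi)/\sin\chi$ is continuous and never vanishes. The ratio $P/\sin\chi$ is continuous by (7). Hence $P/D$ is continuous, even and $2\pi$-periodic.

The potential $U(\chi)=-K\int_0^\chi D$ is even, $2\pi$-periodic and strictly monotone on $[0,\pi]$. We can therefore write $P/D=\Phi(U)$, with $\Phi$ bounded and continuous on $\mathbb R$.

Let $w=\dot\chi$. The energy $E=w^2/2+U$ is constant, so

$$K\int_0^TP\,dt=\int_0^T\Phi(E-w^2/2)\,\dot w\,dt=\int_{w(0)}^{w(T)}\Phi(E-w^2/2)\,dw .$$

Along any solution, $|w|$ stays in an interval of length at most $\ell=\sqrt{2(\max U-\min U)}$. If $w$ changes sign, that interval contains zero. Thus $|w(T)-w(0)|\le2\ell$, and we may take $G_{pr}=2\ell\sup|\Phi|$. ∎

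**Theorem 2.** *For $N=2$, $\alpha^3Y(\alpha)\to0$ as $\alpha\to0$.*

*Proof.* Fix $\delta>0$. By (7), $\sup|P|\to0$ as $p+r\to\infty$, so only finitely many pairs have $K\sup|P|>\delta/4$. By Lemma 3 we can choose one $T$ such that

$$\Big|K\int_0^TP(\chi)\,dt\Big|\le\delta T/4 \tag{16}$$

for all pairs and all pendulum solutions.

Let $I$ be the integral of $h(\psi_1)q(\theta_2)$ over a full window. We claim that, for sufficiently small $\alpha$, every window with $\alpha R_1\ge\delta$ has $K|I|\le\delta T/2$.

Suppose this fails along a sequence of windows with $\alpha\to0$. Then $R_1\to\infty$, and after passing to a subsequence, $R_2/R_1\to\varrho\in[0,M/\delta]$. After passing to a further subsequence, one of three cases holds.

1. **$\varrho=0$.** Apply (8) with $\zeta=q(\theta_2)$, for which $|\dot\zeta|\le\Omega_2$. This gives $I\to0$.

2. **$\varrho>0$, and $|lR_2-kR_1|\to\infty$ for all odd $k,l$.** The integral of each term in (11) tends to zero by (12). Dominated convergence gives $I\to0$.

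3. **$\varrho=p/r$ for an odd coprime pair, and $rR_2-pR_1$ is bounded.** Only the terms (13) survive. The function $w=r\Omega_2-p\Omega_1$ is bounded on the window, and Lemma 2 gives, uniformly in $t$,
$$\chi(t)=\chi(t_0)+\int w\,dt+o(1),\qquad w(t)=w(t_0)+K\int D(\chi)\,dt+o(1).$$
Shift $t_0$ to zero and reduce $\chi(t_0)$ modulo $2\pi$. By the Arzelà–Ascoli theorem, a subsequence converges uniformly to a pendulum solution. Along it, $I\to-\int_0^TP(\chi)\,dt$, which obeys (16).

Each case contradicts $K|I|>\delta T/2$, which proves the claim.

For small $\alpha$, Eq. (9) now gives $\Omega_1(t_0+T)-R_1\le-\delta T/4$ whenever $\alpha R_1\ge\delta$. The descent rule yields $\limsup\Omega_1\le\delta/\alpha+2\bar gT$, and the same holds for $\Omega_2$. Since $\delta$ is arbitrary, (5) completes the proof. ∎

### D. Early warning indicator

The mass in (15) is measured at the peak itself. The energy gives advance notice. By (5) and $\dot\Omega_i\le\bar g$, an event $|y_i(t)|>y_*$ requires

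$$\Omega_i(t-\tau)>(y_*/B)^{1/3}-\bar g\tau .$$

An alarm set at this level precedes every such event by the lead time $\tau$.

Conversely, high energy always produces a high velocity. If $R_i$ is large, then within a time $O(1/R_i)$ the phase passes a zero of $\sin\psi_i$ and a zero of $\cos\psi_i$. At these instants $C^2$ equals $1$ and $\eta^2$, respectively. Equality in (5) holds somewhere between them, and there

$$|y_i|=B\,[R_i+O(1/R_i)]^3. \tag{17}$$

## IV. N-coupled Higgs oscillators

Let $N\ge3$, $n=\lfloor N/3\rfloor$ and $\mu=nK$. Divide the oscillators into three clusters of sizes $2n$, $n$ and $N-3n$, with identical states within each cluster. Equation (2) preserves this arrangement. The indices $1,2,3$ now label the clusters. If the third cluster is empty, all conditions on it are omitted.

We place the first two clusters at the resonance $(p,r)=(7,1)$. Their resonant gains are $\mu P(\chi)$ and $2\mu S(\chi)$, where $\chi=\psi_2-7\psi_1$. The detuning $w=\Omega_2-7\Omega_1$ is therefore driven by $\mu\Delta$, with $\Delta=2S-7P$. Part 2 of the Appendix shows that $\Delta$ is $C^2$ and that there is a phase $\chi_0$ with

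$$\Delta(\chi_0)=0,\qquad \Delta'(\chi_0)>0,\qquad \Gamma:=7P(\chi_0)>1.6\times10^{-3}. \tag{18}$$

At this phase both clusters gain energy, in exactly the proportion that preserves the resonance. Put $\gamma=\mu P(\chi_0)$, $\lambda=\sqrt{\mu\Delta'(\chi_0)}$ and $T=(\ln4)/\lambda$.

**Theorem 3.** *Let $N\ge3$ and $0<\delta\le1/2$. There are $R_*,\alpha_0>0$ such that, for each $0\le\alpha\le\alpha_0$, Eq. (2) has a solution with $\Omega_1(0)=R_*$ and $|\Omega_2-7\Omega_1|\le1$ for all $t\ge0$, and*

$$\Omega_1\big((\nu+1)T\big)=(1-\alpha T)\,\Omega_1(\nu T)+\gamma T(1+\vartheta_\nu),\qquad|\vartheta_\nu|\le\delta, \tag{19}$$

*for $\nu=0,1,2,\dots$*

*Proof.* **Step 1: the limiting pendulum.** Consider $\dot\chi=w$, $\dot w=\mu\Delta(\chi)$ in the coordinates $\xi_\pm=\chi-\chi_0\pm w/\lambda$. Its time-$T$ map has linear part $(\xi_+,\xi_-)\mapsto(4\xi_+,\xi_-/4)$.

Choose $\rho>0$ so small that the following hold for initial data with $|\xi_\pm|\le\rho$:

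- the map differs from its linear part by at most $\rho/4$ in each coordinate;
- throughout the window, $|w|\le1/2$ and $|\mu P(\chi)-\gamma|\le\delta\gamma/2$.

Call a state of the network *admissible* if

$$|\xi_\pm|\le\rho,\qquad \Omega_1\ge R_*,\qquad \alpha\Omega_1\le2\gamma,\qquad \Omega_3\le\sigma\Omega_1 .$$

We will choose $\sigma$ small, then $R_*$ large, and finally $\alpha_0=\min\{1,1/T,\gamma/(2R_*)\}$. Lemma 2 applies with $M=14\gamma+1$, and the constants below are independent of $\sigma$ and $R_*$.

Consider a window that starts at an admissible state. Write $R=R_1$, and mark values at the end of the window by a tilde.

**Step 2: the resonant clusters.** Since $R_2=7R+O(1)$, we can use nonzero integer multiples of $R$ for $\Lambda$ in (12). The nonresonant terms between clusters 1 and 2 then sum to $O(1/R)$. By (8), cluster 3 contributes $O(\sigma+1/R)$ to the balance of each. Therefore

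$$\begin{aligned}
\Omega_1(t)&=R+\int[-\alpha\Omega_1+\mu P(\chi)]\,dt+O(\sigma+1/R),\\
w(t)&=w(t_0)+\mu\int\Delta(\chi)\,dt+O(\sigma+1/R),\\
\chi(t)&=\chi(t_0)+\int w\,dt+O(1/R).
\end{aligned}$$

Here we used $w=O(1)$ and $\alpha=O(1/R)$.

By Gronwall's inequality, $(\chi,w)$ stays within $O(\sigma+1/R)$ of the pendulum solution with the same initial data. For small $\sigma$ and large $R_*$ we obtain $|w|\le1$ throughout the window, and

$$|\tilde\xi_+-4\xi_+|\le\rho/2,\qquad|\tilde\xi_--\xi_-/4|\le\rho/2, \tag{20}$$

$$\tilde\Omega_1=(1-\alpha T)R+\gamma T(1+\vartheta),\qquad|\vartheta|\le\delta. \tag{21}$$

In particular, $|\tilde\xi_-|<\rho$.

If $\alpha>0$, then $\tilde\Omega_1$ is a convex combination of $R$ and $(1+\vartheta)\gamma/\alpha$, and both lie in $[R_*,2\gamma/\alpha]$. If $\alpha=0$, then $\tilde\Omega_1>R$. In either case the two conditions on $\Omega_1$ are preserved.

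**Step 3: the remaining cluster.** Suppose first that $R_3\le\sigma R/2$. Then $\tilde\Omega_3\le\sigma R/2+\bar gT$, while $\tilde\Omega_1\ge R-2\gamma T$. Hence $\tilde\Omega_3\le\sigma\tilde\Omega_1$ once $\sigma R_*$ is large.

Suppose instead that $\sigma R/2<R_3\le\sigma R$. Apply (9) and (11) with $i=3$ and $j=1,2$. Terms with $k\le1/(2\sigma)$ have $|lR_j\pm kR_3|\ge R/2$, so they contribute $O(1/R)$. The other terms contribute $O(\sigma^2)$, because $c_k=O(k^{-3})$. Thus

$$\tilde\Omega_3\le(1-\alpha T)\sigma R+O\Big(\sigma^2+\frac1{\sigma R_*}\Big).$$

On the other hand, (21) gives

$$\sigma\tilde\Omega_1\ge(1-\alpha T)\sigma R+\sigma\gamma T/2 .$$

Taking $\sigma$ small and then $R_*$ large again ensures $\tilde\Omega_3\le\sigma\tilde\Omega_1$.

**Step 4: choice of the initial condition.** We have shown that, at the times $\nu T$, admissibility can first be lost only through $|\xi_+|>\rho$.

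Consider the segment of initial states with $\Omega_1=R_*$, $\psi_1=0$, $\xi_-=0$ and $-\rho\le\xi_+\le\rho$, and with cluster 3 at rest at the origin. These states are admissible. Let $E_+$ and $E_-$ be the subsets whose first loss of admissibility has $\xi_+>\rho$ and $\xi_+<-\rho$, respectively.

By (20), an admissible state with $\xi_+=\pm\rho$ exits on that same side at the next step. So each of $E_\pm$ contains an endpoint of the segment.

Both sets are relatively open. Indeed, suppose a trajectory first exits on the positive side at step $\nu$. Then $|\xi_+|<\rho$ up to step $\nu-2$, and $\xi_+>-\rho$ at step $\nu-1$. By continuous dependence, nearby trajectories exit on the positive side at step $\nu-1$ or $\nu$. The negative side is treated in the same way.

A segment cannot be the union of two disjoint nonempty open sets. Hence some trajectory is admissible at every step, and (21) gives (19). ∎

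For $\alpha>0$, iterating (19) gives $\liminf_\nu\Omega_1(\nu T)\ge(1-\delta)\gamma/\alpha$. Applying (17) to the second cluster, we find

$$\liminf_{\alpha\to0}\alpha^3Y(\alpha)\ge B\,[7(1-\delta)\gamma]^3 .$$

Since $7\gamma=\Gamma\lfloor N/3\rfloor K$ and $\delta$ is arbitrary, this completes the proof of (1).

The initial energies in Theorem 3 are bounded independently of $\alpha$, and $f=0$ is allowed. The large energy is therefore supplied by the interaction. For $\alpha=0$, Eqs. (17) and (19) give velocity peaks growing like $t^3$. No faster growth is possible, by (5) and $\dot\Omega_i\le\bar g$.

As $\alpha\to0$, the long-time energies of the two clusters approach the ratio $1{:}49$. Our last result shows that some asymmetry is necessary, which gives a rigorous counterpart of the energy criterion proposed in Ref. [8]. Indices again label individual oscillators.

**Theorem 4.** *For $0<\delta\le1$, define $Y_\delta$ in the same way as $Y$, using only solutions with $\max_i\Omega_i\le(1+\delta)\min_i\Omega_i$ at all large times. There is an absolute constant $C_0$ such that*

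$$\limsup_{\alpha\to0}\alpha^3Y_\delta(\alpha)\le B\,\big[C_0\,\delta^5(N-1)K\big]^3 .$$

*Proof.* Take a window of length one with $R_{\min}=\min_iR_i$ large. Average (9) over $i$ and use (11). There are three kinds of terms.

- The difference terms with $k=l$ cancel exactly between $(i,j)$ and $(j,i)$.
- The sum terms have frequency at least $R_{\min}$. So do the difference terms with $k\ne l$ and $\min(k,l)\le1/\delta$. For example, if $k<l$, then $lR_j-kR_i\ge(2-k\delta)R_{\min}$. By (12), these terms contribute $O(1/R_{\min})$.
- The remaining terms have $k,l>1/\delta$. By (7), the sum of $|c_kd_l|$ over them is at most $C_1\delta^5$, with $C_1$ absolute.

The mean $\bar\Omega=N^{-1}\sum_i\Omega_i$ therefore satisfies

$$\bar\Omega(t_0+1)-\bar\Omega(t_0)\le-\alpha\bar\Omega(t_0)+C_1\delta^5(N-1)K+O(1/R_{\min}).$$

The descent rule applies to $\bar\Omega$, since $R_{\min}\ge\bar\Omega(t_0)/2$. Together with $\Omega_i\le2\bar\Omega$ and (5), it gives the claim with $C_0=2C_1$. ∎

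## V. Conclusion

The mass–velocity relation of coupled Higgs oscillators is $|y|=\omega_0(2\kappa)^{-1/2}z^{-3/4}$, up to the explicit error (15). This law, the bounded tail and the energy alarm hold for every network size and every positive damping.

At weak damping, small and large networks behave differently. Two oscillators cannot sustain velocities of order $\alpha^{-3}$. Three or more can do so without any forcing, and $(N\epsilon/\alpha)^3$ is the sharp order. The mass interaction thus acts as a source of energy as well as redistributing it.

These weak-damping results concern the worst case over initial conditions. The solutions of Theorem 3 follow a saddle of the averaged motion, and we do not claim that they attract typical trajectories. Nor do we identify them with the chaotic bursts of Ref. [8], whose damping is not small enough for our asymptotic construction. The optimal constant in (1), the exact order for $N=2$, and the existence of attracting self-sustained states remain open.

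## Appendix: Additional results

### 1. Two coupled oscillators: zeros of $D$

Equations (7) and (13) give $D=\sum_sD_s\sin s\chi$, where

$$s|D_s|=\frac{96}{\pi^2}\left|\frac{(p^2+r^2)s^2-32}{(p^2s^2-4)(p^2s^2-16)(r^2s^2-4)(r^2s^2-16)}\right| .$$

We have $D_1\ne0$ because $p^2+r^2\equiv2\pmod 8$. Since $|\sin s\chi|\le s|\sin\chi|$, it suffices to prove

$$\Sigma:=\sum_{s\ge3}\frac{s|D_s|}{|D_1|}<1 .$$

By symmetry, assume $r\le p$. For $s\ge3$ define

$$W_k(s)=\left|\frac{(k^2-4)(k^2-16)}{(k^2s^2-4)(k^2s^2-16)}\right| .$$

For odd $k\ge3$, comparing factors gives $W_k(s)\le s^{-4}$. Also $W_1(3)=9/7$, $W_1(5)=5/21$, and $W_1(s)\le1/33$ for $s\ge7$.

If $p=r=1$, then $\sum_{s\ge7}(s^2-4)^{-1}=3/35$ gives

$$\Sigma=\sum_{s\ge3}\frac{3W_1(s)}{s^2-4}\le\frac{27}{35}+\frac5{147}+\frac1{11}\cdot\frac3{35}<0.82 .$$

In every other case,

$$\Sigma\le\frac{p^2+r^2}{|p^2+r^2-32|}\sum_{s\ge3}s^2W_p(s)W_r(s).$$

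If $r=1$ and $p\ge3$, the prefactor is at most $13/3$. Using $\sum_{s\ge7}s^{-2}\le1/12$, we obtain

$$\Sigma\le\frac{13}3\Big(\frac17+\frac1{105}+\frac1{396}\Big)<0.68 .$$

If $r\ge3$, then $p^2+r^2\ge34$ and the prefactor is at most $17$. Hence $\Sigma\le17\sum_{s\ge3}s^{-6}<0.03$.

### 2. N-coupled oscillators: the $1{:}7$ resonance

For $(p,r)=(7,1)$, Eqs. (7) and (13) give

$$7P(\chi)=-\frac{96}{\pi^2}\sum_s\frac{\sin s\chi}{sZ_s},\qquad 
\Delta(\chi)=\frac{96}{\pi^2}\sum_se_s\frac{\sin s\chi}{s},$$

$$Z_s=(s^2-4)(s^2-16)(49s^2-4),\qquad e_s=\frac{51s^2-48}{Z_s\,(49s^2-16)} .$$

The first three coefficients are

$$e_1=\frac1{22275},\qquad e_3=-\frac{411}{6500375},\qquad e_5=\frac{1227}{278999721}.$$

In units of $10^{-6}$, these are $44.89$, $-63.23$ and $4.40$ to two decimals.

For $s\ge7$ we have $Z_s\ge29s^6$, and hence $0<e_s<0.037s^{-6}$. Thus $\Delta$ is $C^2$. Moreover,

$$\sum_{s\ge7}s^{-6}\le7^{-6}+\tfrac1{10}7^{-5}<1.45\times10^{-5},\qquad\text{so}\qquad\sum_{s\ge7}e_s<0.6\times10^{-6}.$$

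In the same units, the first three terms of $\sum e_s\sin(s\chi)/s$ add up to less than $-1.4$ at $\chi=\pi/8$, and to more than $1.7$ at $\chi=\pi/6$. The remainder is below $0.1$ in absolute value. On the interval between these points, the derivative of the full sum is at least

$$44.89\cos\frac\pi6-63.23\cos\frac{3\pi}8-4.40-0.6>9 .$$

So $\Delta$ has a zero $\chi_*\in(\pi/8,\pi/6)$ with positive slope. Since $\Delta$ is odd, $\chi_0=-\chi_*$ is also a zero with positive slope.

Finally, $Z_1=2025$ and $3Z_3=-45885$, and the $s=5$ term of $7P(\chi_0)$ is positive. The terms with $s\ge7$ satisfy $\sum1/(sZ_s)<10^{-7}$. Therefore

$$7P(\chi_0)\ge\frac{96}{\pi^2}\Big(\frac{\sin(\pi/8)}{2025}-\frac1{45885}-10^{-7}\Big)>1.6\times10^{-3}.$$

This proves (18).
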